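\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bw}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{step}{Step}
\swapnumbers
\newtheorem{dummy}{}[section]
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}

\begin{document}

\title[Graded Lie algebras of maximal class]{Graded Lie Algebras of Maximal Class\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all graded Lie algebras of maximal class generated in degree one, the finite-dimensional ones included, over every field of positive characteristic.
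\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the graded Lie algebras of maximal class that are generated by their first homogeneous component, over a field of characteristic $p>0$. There is no restriction on the dimension or on the prime.

In characteristic zero there are at most two such algebras in each dimension \cite{Ver}. Shalev \cite{Sha} found insoluble ones in characteristic $p$, now called AFS-algebras, and Caranti, Mattarei and Newman \cite{CMN} produced uncountably many more by inflation. Caranti and Newman \cite{CN} proved that for odd $p$ these constructions and their limits give all the \emph{infinite-dimensional} algebras. Jurman \cite{Jur04,Jur05} obtained the corresponding theorem for $p=2$, where the Bi-Zassenhaus loop algebras have to be added.

These theorems do not cover the finite-dimensional algebras that fail to be quotients of infinite-dimensional ones. Carrara \cite{Car} determined those which share a sufficiently large quotient with an AFS-algebra, and Jurman \cite{Jur10} did the same for the Bi-Zassenhaus loop algebras. Some further facts in finite dimension are in \cite{CMN,AJM}. The problem of describing all of them is raised in the introduction of \cite{CN}, together with the expectation that no algebra has more than four constituent lengths. To our knowledge both questions have remained open.

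Our main result (Theorem~\ref{thm:main}) says that every algebra is either a quotient of a repeated inflation of a member of an explicit list, or a limit of infinitely many inflations. The classifications of \cite{CN} and \cite{Jur05} are its infinite-dimensional part. We deduce that there are indeed at most four constituent lengths (Corollary~\ref{cor:four}). We also deduce that an algebra of class $n$ shares a quotient of class at least $3n/4$ with an infinite-dimensional algebra, and that $3/4$ is best possible for $p\ne3$ (Corollary~\ref{cor:quarters}).

The main new observation is that a sequence of two-step centralizers can cease to be inflated only at the end of a palindrome. To exploit it we encode the sequence in a Laurent series in $1/T$, so that anticommutativity becomes invariance under $T\mapsto1-T$. Describing an algebra by a sequence of scalars goes back to \cite{CMN,CVL}, and the use of the generator $x+y$ is taken from \cite{CN}. Polynomial methods were brought to the subject by Mattarei \cite{Mat}; see also \cite{IMS}. From the earlier theory we use only the existence of the AFS-algebras and of the Bi-Zassenhaus loop algebras.

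Sections~\ref{sec:prelim} and~\ref{sec:back} fix the language. In Section~\ref{sec:leit} we state the theorem and reduce it to seven steps. These are proved in Sections~\ref{sec:crit}--\ref{sec:leave}, and the corollaries in Section~\ref{sec:cons}.

\section{Preliminaries}\label{sec:prelim}

The field $\F$ has characteristic $p>0$. We count $1$ among the powers of $p$, and write $k_p$ for the largest power of $p$ dividing $k$. We call $k$ \emph{$p$-even} if $(-1)^k=1$ in $\F$, and \emph{$p$-odd} if $(-1)^k=-1$ in $\F$. For $p=2$ both conditions are empty. If $k>0$ is $p$-odd and not a power of $p$, then $k\ge3k_p$.

If $\tau$ is a power of $p$, Lucas' Theorem shows that for $t<\tau$ the residue of $\binom kt$ modulo $p$ depends only on $k$ modulo $\tau$, and that $\binom k\tau\equiv\lfloor k/\tau\rfloor$.

We work with formal Laurent series in $u$, and put $T=1/u$. We write $[u^j]f$ for a coefficient of $f$, and $\ord f$ for its order in $u$. The substitution $T\mapsto1-T$ defines an involution $f\mapsto\bar f$ which preserves orders. We call $f$ \emph{symmetric} if $\bar f=f$, and \emph{skew} if $\bar f=-f$. As $\bar u=-u/(1-u)$, for $j,k\ge1$ we have
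\begin{equation}\label{eq:ubar}
[u^j]\bar u^k=(-1)^k\binom{j-1}{k-1},\qquad
\ord\bigl(u^k-(-1)^k\bar u^k\bigr)=k+k_p .
\end{equation}
In particular each of $u^k\pm\bar u^k$ has order $k$ or $k+k_p$, hence at most $2k$. Similarly, the polynomial $X^k+(1-X)^k-1$ is zero exactly when $k$ is a power of $p$, and has degree $k-k_p$ for every other $p$-odd $k$.

Brackets are left-normed. Exponents in words and sequences denote repetition, and a \emph{factor} of a word is a string of consecutive letters.

\section{Background}\label{sec:back}

A small enlargement of the class of algebras lets us treat all primes together.

\begin{definition}
An \emph{algebra} is a graded algebra $L=\bigoplus_{i\ge1}L_i$ over $\F$ satisfying
\[
[vv']=-[v'v],\qquad [v[v'v'']]=[vv'v'']-[vv''v'],
\]
and $[vv]=0$ for $v\in L_1$, such that $\dim L_1=2$, $\dim L_2=1$, $\dim L_i\le1$ for $i>2$, and $[L_iL_1]=L_{i+1}$ for all $i$. Its \emph{class} is the largest $n$ with $L_n\ne0$, or $\infty$.
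\end{definition}

For odd $p$ these are exactly the non-abelian graded Lie algebras of maximal class. For $p=2$ the element $[vv]$ is additive in $v$, and is central by the Jacobi identity. Thus $L$ is a Lie algebra unless it has finite even class $2k$ and $[L_kL_k]\ne0$.

Fix the plane $L_1$. A \emph{letter} is a one-dimensional subspace of $L_1$, which we denote by a spanning vector. A \emph{word of class $n$} is a string $w=w_2w_3\dots w_{n-1}$ of letters. So positions are numbered from $2$, and the class is the position that a further letter would occupy. We allow $n=2$ and $n=\infty$. The word of an algebra of class $n$ is its sequence of two-step centralizers $w_i=C_{L_1}(L_i)$. If $i_1<i_2<\dots$ are the positions of the letters different from $w_2$, the \emph{constituent lengths} are $i_1,i_2-i_1,i_3-i_2,\dotsc$.

\begin{definition}
A word is \emph{admissible} if it is the word of an algebra. A finite admissible word $w$ is \emph{terminal} if $wa$ is admissible for no letter $a$, and a \emph{fork} if $wa$ is admissible for every letter $a$.
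\end{definition}

Prefixes of words correspond to quotients of algebras. Admissibility is not affected by extending the field: if an algebra over a larger field has all its letters defined over $\F$, then the $\F$-subalgebra generated by $L_1$ has the same word. So, given a finite word and any letter $y$, we may choose a basis $y,z$ of $L_1$ such that $z$ does not occur in the word. Write
\[
w_i=y-\beta_iz,\qquad \beta_1=0,\qquad \beta_i=0\text{ for }i\ge n.
\]
In an algebra with this word put $v_1=y$ and $v_{i+1}=[v_iz]$. Then $[v_iy]=\beta_iv_{i+1}$, and the Jacobi identity gives
\begin{equation}\label{eq:c}
[v_iv_j]=c_{i,j}v_{i+j},\qquad c_{i,j}=\sum_{l=0}^{j-1}(-1)^l\binom{j-1}{l}\beta_{i+l}.
\end{equation}
Hence the word determines the algebra, as in \cite{CMN}. Two algebras are isomorphic as graded algebras if and only if their words are equivalent under $\mathrm{GL}(L_1)$. An infinite word is admissible if and only if all its finite prefixes are. Constant words are admissible, and give metabelian algebras.

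From now on $x$ and $y$ denote two distinct letters. A word in $x$ and $y$ is \emph{binary}, and $|w|_x$ is its number of letters $x$. For binary words we take $z=x+y$, so that $\beta_i=1$ if $w_i=x$, and $\beta_i=0$ if $w_i=y$.

The \emph{inflation} of $w$ with respect to a letter $a$ is the word
\[
I_a(w)=a^{2p-2}\,w_2a^{p-1}\,w_3a^{p-1}\cdots w_{n-1}a^{p-1}
\]
of class $pn$, which has $w_i$ in position $pi$. We call a word \emph{inflated} if it is a prefix of some $I_a(w)$. For finite $w$ we also put
\[
J_a(w)=I_a(w)\,a^{p-1}.
\]
Then $J_a(w)a=I_a(wa)$, and $J_a(w)$ is a palindrome if and only if $w$ is.

We quote the following existence results; for the form of (1) see also \cite[Section~4]{CN}, and for that of (2) see \cite[Section~2]{Jur10}.

\begin{theorem}\label{thm:known}
Let $q>1$, $r>1$ and $s$ be powers of $p$. The infinite binary words that begin with $y$ and have the following constituent lengths are admissible.
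\begin{enumerate}
\item $2q,\bigl(q^{r-2},2q-1,(q^{r-2},2q)^{s-1}\bigr)^\infty$. These give the AFS-algebras \cite{Sha,CMN}.
\item $2q,2q-1,\bigl((2q)^{s-2},(2q-1)^2\bigr)^\infty$, for $p=2$ and $s\ge4$. These give the Bi-Zassenhaus loop algebras \cite{Jur04,Jur05}.
\end{enumerate}
\end{theorem}

\section{Leitfaden}\label{sec:leit}

We first list the words that occur in the classification. Let $q,r>1$ be powers of $p$, let $Q=qr$, and call $b=(xy^{q-1})^{r-2}x$ a \emph{block}. For $\eps_i\in\{0,1\}$ put
\[
\bw{\eps_1\dots\eps_j}=y^{2q-2}\,b\,y^{2q-1-\eps_1}\,b\cdots y^{2q-1-\eps_j}\,b\,y^{2q-2}.
\]
An infinite sequence $\eps$ gives an infinite word $\bw\eps$ in the same way.

\begin{definition}[Stems]
The \emph{stems} are $\cA_\infty=\bw{10^\infty}$ and the following words, where $s=\sigma_p$. For $p$-odd $\sigma\ge1$,
\[
\cA_\sigma=\begin{cases}\bw{(10^{\sigma-1})^\infty}&\text{if }\sigma=s,\\
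\bw{10^{\sigma-1}10^{s-1}}\,y&\text{if }\sigma\ne s.\end{cases}
\]
For $p=r=2$ and even $\sigma\ge4$,
\[
\cB_\sigma=\begin{cases}\bw{(10^{\sigma-2}1)^\infty}&\text{if }\sigma=s,\\
\bw{10^{\sigma-2}110^{s-2}}\,yx&\text{if }\sigma\ne s.\end{cases}
\]
A word \emph{lies on} a stem if it is a prefix of it.
\end{definition}

The infinite stems are the words of Theorem~\ref{thm:known} and their limit $\cA_\infty$.

\begin{definition}[Nodes]
Let $j\ge1$, and let $f=\bw{\eps_1\dots\eps_j}$ lie on a stem. The following words are \emph{nodes}.
\begin{enumerate}
\item[(N1)] If $\eps_1\dots\eps_j$ is a palindrome: the word $f$ with its last $\rho-1$ letters deleted, for any power $\rho<Q$ of $p$.
\item[(N2)] If $\eps_1\dots\eps_j=10^{j-1}$ and $j$ is $p$-odd: the word $f$.
\item[(N3)] If the stem $\bw\eps$ is an infinite $\cA_\sigma$ or $\cB_\sigma$ with $\sigma<j$, and $\eps_1\dots\eps_{j+\kappa}$ is a palindrome for some power $\kappa<\sigma$ of $p$: the word $f$.
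\end{enumerate}
\end{definition}

\begin{definition}[Mirrors]
A \emph{mirror} is a word $J_{a_1}\cdots J_{a_k}(\pi)$, with $k\ge0$ and arbitrary letters $a_i$. Here $\pi$ is either $y^\ell$ with $\ell\ge0$ $p$-even, or a node (N1) with $\rho=1$.
\end{definition}

\begin{definition}[Seeds]
The \emph{seeds} are the following words, for all choices of $x,y,q,r$.
\begin{enumerate}
\item The stems.
\item $fa$, where $f$ is a node or a mirror, and $a$ is any letter.
\item $J_y^h(\pi)\,xy^{p^h-1}$, where $h\ge1$ and $\pi$ is a binary mirror with $|\pi|_x\equiv-1\pmod p$.
\item $\cC_\mu=y^{2q-2}(xy^{q-1})^{\mu-2}x\,y^{2q-2}(xy^{q-1})^{\mu_p-1}x$, where $\mu$ is a positive $p$-odd multiple of $p$ and not a power of $p$.
\item $\bw{10^{\sigma-1}1}\,xy^{q-1}$, where $r>2$, $\sigma>1$ is odd, and $\sigma\equiv1\pmod p$.
\item $\bw{(10^{\sigma-1})^{kp}1}$ followed by $xy$ or by $yx$, where $k\ge1$ and $\sigma$ is a power of $p$.
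\item $\bw{(10^{\sigma-2}1)^k10^{\sigma-2}}\,yx$, where $p=r=2$, $k\ge1$, and $\sigma\ge4$ is a power of $2$.
\end{enumerate}
\end{definition}

\begin{theorem}[Classification]\label{thm:main}
Let $\F$ be any field of characteristic $p>0$. A word is admissible if and only if it is
\begin{itemize}
\item either a prefix of $I_{a_1}\cdots I_{a_k}(w)$, for a seed $w$ and $k\ge0$ letters $a_i$,
\item or the limit of the words $I_{a_1}\cdots I_{a_k}(\emptyset)$, for an infinite sequence of letters $a_i$.
\end{itemize}
For odd $p$, the $\mathrm{GL}(L_1)$-orbits of these words correspond bijectively, through \eqref{eq:c}, to the isomorphism classes of non-abelian graded Lie algebras of maximal class. For $p=2$ the same holds after omitting the words of even class $2k$ with $c_{k,k}\ne0$.
\end{theorem}

The last condition concerns only the final letter, since proper quotients of algebras are always Lie algebras. Seeds (6) and (7), and the nodes that recur periodically along infinite stems, correspond in the Lie case to the second central and central elements found in \cite{Car,Jur04,Jur10}.

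\begin{cor}\label{cor:four}
A graded Lie algebra of maximal class has at most four distinct constituent lengths. The bound is attained for every $p$.
\end{cor}

\begin{cor}\label{cor:quarters}
A graded Lie algebra of maximal class whose class $n$ is finite has a quotient of class at least $3n/4$ which is also a quotient of an infinite-dimensional one. If $p\ne3$, no larger constant will do.
\end{cor}

We now describe the proof of the theorem. The first step is a finite version of the inflation and deflation of \cite{CMN}.

\begin{step}\label{st:infl}
If $w$ is admissible, so is $I_a(w)$. Conversely, if $w$ is finite and the prefix of $I_a(w)$ that ends with the last letter of $w$ is admissible, so is $w$.
\end{step}

\begin{step}\label{st:pal}
The word $J_a(\pi)$ is a palindromic fork if and only if $\pi$ is. Every non-constant inflated palindromic fork has this form.

An admissible word which begins with $y$ and is not inflated has a prefix $\pi a$, where $a\ne y$ and $\pi$ is a non-empty inflated palindromic fork of class prime to $p$.
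\end{step}

\begin{step}\label{st:after}
Let $\pi$ be an inflated palindromic fork of class prime to $p$ beginning with $y$, and let $a\ne y$. Name the letter $a$ as $x$. Then $\pi x$ is terminal unless $\pi$ is binary and $|\pi|_x\equiv-1\pmod p$.

In that case write $\pi=J_y^h(\pi')$ with $h$ maximal. Then $\pi xy^{p^h-1}$ is admissible, and no proper prefix of it beginning with $\pi x$ is a fork. It is terminal unless $\pi'$ is constant.
\end{step}

If $\pi'$ is constant, then $\pi'=x^{\mu-1}$ for a $p$-odd multiple $\mu$ of $p$. With $q=p^h$, the word $\pi x$ is then
\[
\omega_\mu=y^{2q-2}(xy^{q-1})^{\mu-2}x\,y^{2q-2}x .
\]

\begin{step}\label{st:C}
If $\mu$ is not a power of $p$, then $\cC_\mu$ is admissible and terminal, and no prefix of it beginning with $\omega_\mu$ is a fork.
\end{step}

There remains the case where $\mu=r$ is a power of $p$. All stems with parameters $q,r$ begin with $\omega_r$.

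\begin{step}\label{st:stems}
The stems are admissible, and the finite stems are terminal.
\end{step}

\begin{step}\label{st:nodes}
A finite word which begins with $\omega_r$ and lies on a stem is a fork if and only if it is a node.
\end{step}

\begin{step}\label{st:leave}
The seeds \textup{(5)--(7)} are admissible. An admissible word which begins with $\omega_r$ and lies on no stem is a node followed by one letter, or a prefix of one of these seeds. It is not a fork.
\end{step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fork} below, a word that is not a fork has at most one admissible extension by a letter, and a constant word is a fork exactly when its class is $p$-even.

We claim that the palindromic forks are the mirrors. Mirrors are palindromic forks by Steps~\ref{st:pal} and~\ref{st:nodes}. For the converse, Step~\ref{st:pal} and induction reduce us to a palindromic fork that is not inflated. By Steps~\ref{st:pal}--\ref{st:leave} it is a node. Being a palindrome it ends with $xy^{2q-2}$, so it is of type (N1) with $\rho=1$.

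Steps~\ref{st:pal}--\ref{st:leave} now show that all seeds are admissible, and that every admissible word which is not inflated is a prefix of a seed. By Step~\ref{st:infl}, all the words in the theorem are admissible.

A non-empty inflated admissible word $w$ is a prefix of $I_{w_2}(w')$, where $w'=w_{2p}w_{3p}\dots$ is admissible by Step~\ref{st:infl}. Repeat this with $w'$. Either we reach a word that is empty or not inflated, and so is a prefix of a seed, or the process never stops and $w$ is a limit as stated. The assertions on Lie algebras follow from Section~\ref{sec:back}.
\end{proof}

\section{Admissible words}\label{sec:crit}

To a word we attach the series
\[
B=\sum_{i\ge1}\beta_iu^i,\qquad A_m=\sum_{k=1}^{m-1}\beta_{m-k}u^k .
\]
If the word has class $n$, and $B^*$ is the series of the reversed word, then $A_n=TB^*$. Comparing \eqref{eq:ubar} with \eqref{eq:c} gives
\begin{equation}\label{eq:row}
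[u^j]\bar B=-c_{1,j},\qquad [u^j]\bar A_m=(-1)^jc_{m-j,j}\quad(1\le j<m).
\end{equation}
For a binary word we also regard the $\beta_i\in\{0,1\}$ as integers, and define the integers
\[
\delta_m(j)=\sum_{k=1}^{j}\beta_{m-k}-\sum_{k=1}^{j-1}\beta_k-1 .
\]

\begin{prop}\label{prop:crit}
A word of class $n$ is admissible if and only if
\begin{gather}
B\equiv\bar B\pmod{u^n},\tag{S}\\
\beta_{i+j}c_{i,j}=\beta_ic_{i+1,j}+\beta_jc_{i,j+1}\quad\text{for }i+j<n.\tag{D}
\end{gather}
For a binary word, \textup{(D)} may be replaced by
\begin{equation}
[u^j]\bar A_m=0\quad\text{whenever }1\le j<m\le n\text{ and }\delta_m(j)\ne0.\tag{H}
\end{equation}
Given \textup{(S)}, it is enough to check \textup{(H)} for $j\le m/2$.
\end{prop}

\begin{proof}
Define a linear form on polynomials in $\xi$ by $\beta(\xi^{i-1})=\beta_i$. Then
\begin{equation}\label{eq:form}
c_{i,j}=\beta\bigl(\xi^{i-1}(1-\xi)^{j-1}\bigr).
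\end{equation}
The equations $c_{i,j}=-c_{j,i}$ for $i+j\le n$ say that $\beta(f(1-\xi))=-\beta(f(\xi))$ when $\deg f\le n-2$. So they follow from those with $j=1$, which are (S) by \eqref{eq:row}. Condition (D) is the Jacobi identity for $v_i,v_j,y$. Thus both conditions are necessary.

Conversely, define a product on a space with basis $z,v_1,\dots,v_n$ by \eqref{eq:c}, $[v_iz]=-[zv_i]=v_{i+1}$ and $[zz]=0$, where $v_i=0$ for $i>n$. It is anticommutative by (S), and $c_{1,1}=0$. As $c_{i,j}=c_{i+1,j}+c_{i,j+1}$, the Jacobi identity holds whenever one argument is $z$. By (D) it then holds whenever one argument is $y=v_1$. The elements that act as derivations form a subalgebra, so it holds in general.

Let the word be binary, and put $d(i)=1+\sum_{k<i}\beta_k$. Then $\delta_{i+j}(j)=d(i+j)-d(i)-d(j)$. So (H) says that $d$ defines a grading on the span of the $v_i$. Given (S), this condition is symmetric in $i$ and $j$.

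In an algebra, $v_j$ is a product of $x$'s and $y$'s with $d(j)$ entries $y$. Hence $[v_iv_j]$ is a combination of products $[v_ia_1\dots a_j]$, with $a_k\in\{x,y\}$ and $d(j)$ of them equal to $y$. The only non-zero product $[v_ia_1\dots a_j]$ has $d(i+j)-d(i)$ entries $y$, and (H) follows. Conversely, under (H) the homogeneous components of the derivation $v_i\mapsto v_{i+1}$ with respect to $d$ are derivations. The component of degree one is $v_i\mapsto\beta_iv_{i+1}$, and this gives (D).
\end{proof}

\begin{lemma}\label{lem:fork}
Let $w$ be admissible of finite class $n$, and not terminal.
\begin{enumerate}
\item If $w$ is not a fork, then $wa$ is admissible for just one letter $a$. If moreover $w$ is binary, this letter is $x$ or $y$.
\item The word $w$ is a fork if and only if $n$ is $p$-even and
\begin{equation}\label{eq:fork}
A_n+\bar A_n\equiv B\pmod{u^n}.
\end{equation}
\item For $p$-even $n$, \eqref{eq:fork} is equivalent to $E+\bar E\equiv0\pmod{u^n}$, where $E$ is any series congruent to $T(B^*-B)$ modulo $u^{n-1}$. In particular it holds if $w$ is a palindrome.
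\end{enumerate}
\end{lemma}

\begin{proof}
The new conditions on $wa$ are (S) in degree $n$, and (D) for $i+j=n$. They are affine equations in $\beta_n$. The coefficient of $\beta_n$ is $1-(-1)^n$ in the first, and in the others it is
\[
c_{i,j}+(-1)^j(\beta_i-\beta_j)=(-1)^j[u^j](\bar A_n+A_n-B).
\]
As $z$ can be chosen to avoid any three further letters, this proves (2) and the first part of (1). Over an infinite field, the diagonal maps with respect to $x,y$ fix a binary word and have no other common fixed letter. This completes (1).

For (3), let $B$ be the series of an admissible $wa$. Then
$TB+\overline{TB}=\bar B+T(B-\bar B)\equiv B\pmod{u^n}$,
so we may take $E=A_n-TB$. Finally, $u^{n-1}+\bar u^{n-1}\equiv0\pmod{u^n}$.
\end{proof}

The first two parts of the next lemma are standard \cite{CMN,Mat}.

\begin{lemma}\label{lem:rules}
Let $w$ be admissible and begin with $y$.
\begin{enumerate}
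\item Of two consecutive letters of $w$, at least one is $y$. If $p$ is odd, $xyx$ is not a factor of $w$.
\item If $w$ is binary and its first $x$ is in position $\ell$, then $xy^\ell$ is not a factor of $w$.
\item Let $w$ be binary, with its first $x$ in a position at least $2\tau$, and its letters $x$ at least $\tau$ positions apart. If $w$ ends with $xy^{k-1}$ and $k<\tau$, then $w$ is not a fork.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=2$, (D) reads $\beta_{i+2}(\beta_i-\beta_{i+1})=\beta_i(\beta_{i+1}-\beta_{i+2})$, and (1) follows by induction. If $xy^\ell$ ends in position $m-1$, then $\delta_m(\ell+1)=-1$ and $[u^{\ell+1}]\bar A_m=\pm1$, against (H). In (3) we have $A_n\equiv u^k$ and $B\equiv0$ modulo $u^{k+\tau}$. Hence $A_n+\bar A_n-B$ has order at most $2k<n$.
\end{proof}

The last lemma of this section builds finite algebras out of infinite ones.

\begin{lemma}\label{lem:glue}
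Let $w$ be a binary word of class $n\le2\ell$ satisfying \textup{(S)}. Suppose an admissible binary word $W$ agrees with $w$ in the positions less than $\ell$, and has as a factor the part of $w$ in the positions greater than $\ell/2$. Then $w$ is admissible.
\end{lemma}

\begin{proof}
For $m\le\ell$, condition (H) is the same for both words. Let $m>\ell$ and $j\le m/2$. The condition involves only the letters in positions less than $j\le\ell$, and the $j$ letters from position $m-j>\ell/2$ onwards. So it is one of the conditions (H) for $W$.
\end{proof}

\section{Inflated words}

\begin{proof}[Proof of Step~\ref{st:infl}]
We may assume that $w$ has finite class $n$, and that $a=y$. Primes will refer to $w$, and plain symbols to $I_y(w)$. As $B(u)=B'(u^p)$, condition (S) for $w$ is equivalent to $B\equiv\bar B$ modulo $u^{pn}$, and also modulo $u^{p(n-1)+1}$.

Let $i=pi'-k$ and $j=pj'-l$, with $0\le k,l<p$. Then
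\[
\xi^{i-1}(1-\xi)^{j-1}=\xi^{p(i'-1)}(1-\xi^p)^{j'-1}\cdot\xi^{p-1-k}(1-\xi)^{p-1-l}.
\]
Only the term in $\xi^{p-1}$ of the second factor contributes to \eqref{eq:form}. So
\[
c_{i,j}=(-1)^k\binom{p-1-l}{k}c'_{i',j'},
\]
which is zero for $k+l\ge p$. It follows that all three terms of (D) vanish unless $k=l=0$. In that case (D) is the condition (D) for $w$ at $(i',j')$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Step~\ref{st:pal}]
Let $\pi$ be a palindrome of class $N-1$. By Lemma~\ref{lem:fork} it is a fork if and only if $N$ is $p$-odd and $\pi a$ is admissible. Since $J_a(\pi)a=I_a(\pi a)$ has class $pN$, the first assertion follows from Step~\ref{st:infl}.

Suppose $\pi$ is inflated, non-constant, and begins with $y$. A letter other than $y$ occurs in some positions $i$ and $N-i$, so $p\mid N$. Also $\pi_{N-p}=\pi_p=y$. Hence $\pi$ is of the form $J_y(\pi')$.

Now take an admissible word that begins with $y$ and is not inflated. Let $w$ be its longest inflated prefix, of class $n\ge3$, and let $a$ be the next letter. Then $a\ne y$, and $n$ is none of $2p,3p,\dotsc$. By Step~\ref{st:infl} the word $wy$ is admissible too, so $w$ is a fork. Thus $n$ is $p$-even, whence $n\ne p$ and $p\nmid n$.

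It remains to show that $w$ is a palindrome. We may assume that it is not constant. Choose $0<k<p$ with $p\mid n+k$. Then $A'=u^kA_n$ is a series in $u^p$ of order less than $n$, and \eqref{eq:fork} reads
\[
T^kA'+(1-T)^k\bar A'\equiv B\pmod{u^n}.
\]
Both $\bar A'$ and $B$ are series in $u^p$. Separate the exponents according to their residues modulo $p$. If $k\ge2$ we get $kT\bar A'\equiv0$, which is false. So $k=1$ and $\bar A'\equiv B$. Therefore $B^*=A'\equiv\bar B\equiv B\pmod{u^n}$, as required.
\end{proof}

\section{Continuing a palindrome}

Let $\pi$ be any palindromic fork, of class $N-1$ and with series $P$. As $\pi y$ is admissible, $P\equiv\bar P\pmod{u^N}$. So for every word beginning with $\pi$,
\begin{equation}\label{eq:AN}
A_N=\beta_{N-1}u+P,\qquad \bar A_N\equiv\beta_{N-1}\bar u+P\pmod{u^N}.
\end{equation}

If $\pi$ is binary and $t\ge1$, the word $\pi xy^t$ has $A_{N+t}=u^t(u+P)$. Hence $[u^j]\bar A_{N+t}=0$ for $j\le t$, while for $t<j<N$
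\begin{equation}\label{eq:F}
\begin{gathered}
{}[u^j]\bar A_{N+t}=(-1)^tF_t(j),\qquad
\delta_{N+t}(j)=-\sum_{j-t<k<j}\beta_k,\\
\text{where}\quad F_t(j)=\sum_{l<j}\beta_l\binom{j-l-1}{t-1}-\binom{j-1}{t}.
\end{gathered}
\end{equation}
For a power $\tau$ of $p$, Lucas' Theorem gives
\begin{equation}\label{eq:Ftau}
F_\tau(j)=\sum_{l<j,\ \tau\mid j-l}\beta_l-\Bigl\lfloor\frac{j-1}{\tau}\Bigr\rfloor .
\end{equation}

\begin{lemma}\label{lem:pal}
Let $\pi$ be a palindromic fork.
\begin{enumerate}
\item If $\pi aa'$ is admissible, every letter of $\pi$ is $a$ or $a'$.
\item If $\pi$ is binary, then $\pi xy$ is admissible if and only if $|\pi|_y\equiv-2\pmod p$, and $\pi yx$ is admissible if and only if $|\pi|_x\equiv-2\pmod p$.
\item Let $\tau>1$ be a power of $p$. If $\pi$ is binary and has a factor $y^{2\tau-1}$, then $\pi xy^{\tau-1}x$ is not admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
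(1) Let $i+j=N$ and $2\le j\le N-2$. As $\beta_i=\beta_j$, condition (D) reads $(\beta_N-\beta_j)c_{i,j}=0$. By \eqref{eq:AN}, $c_{i,j}=\pm(\beta_j-\beta_{N-1})$.

(2) Condition (H) for $\pi xy$ holds for $j\le m/2$, by \eqref{eq:F} with $t=1$. The only new condition in (S) is $c_{1,N}=0$, and
\[
\pm c_{1,N}=[u^N]\,\bar u(\bar u+P)=N-1-|\pi|_x=|\pi|_y+2 .
\]
The second statement follows by exchanging the letters.

(3) Let the factor occupy the positions $k+1,\dots,k+2\tau-1$. Changing the last letter of $\pi xy^\tau$ to $x$ adds $1$ to $\delta_{N+\tau}(j)$, and adds $-1$ to $[u^j]\bar A_{N+\tau}$. So (H) applies to $j=k+\tau$ and to $j=k+2\tau$, and makes the two values $F_\tau(j)$ equal. By \eqref{eq:Ftau} they differ by $1$.
\end{proof}

\begin{proof}[Proof of Step~\ref{st:after}]
By Lemma~\ref{lem:rules}(1), only $y$ can follow $\pi x$. By Lemma~\ref{lem:pal} it does so exactly when $\pi$ is binary and $|\pi|_y\equiv-2\pmod p$. This fails for constant $\pi$, since $p\nmid N-1$. Otherwise $p\mid N$ and $|\pi|_x+|\pi|_y=N-3$, so the condition is $|\pi|_x\equiv-1\pmod p$. Assume that it holds, and put $\tau=p^h>1$. Then $N$ and the positions of all letters $x$ in $\pi$ are multiples of $\tau$.

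The series of $\pi xy^{\tau-1}$ is $B=P+Tu^N$, and
\[
B-\bar B=(P-\bar P-\bar u^N)+T(u^N+\bar u^N).
\]
The second summand has order at least $N+\tau-1$, by \eqref{eq:ubar}. The first is a series in $u^\tau$, and has order greater than $N$ because $\pi xy$ satisfies (S). So its order is at least $N+\tau$, and (S) holds for $\pi xy^{\tau-1}$.

For (H), let $t<\tau$ and suppose $\delta_{N+t}(j)\ne0$ in \eqref{eq:F}. Then $j\equiv k'\pmod\tau$ with $0<k'<t$. All binomial coefficients that contribute to $F_t(j)$ are congruent to $\binom{k'-1}{t-1}$ or $\binom{k'-1}{t}$, and so vanish. Thus $\pi xy^{\tau-1}$ is admissible. The statement on forks is Lemma~\ref{lem:rules}(3).

Now let $\pi'$ be non-constant. Then $\pi$ has a factor $y^{2\tau-1}$, so $x$ cannot follow, by Lemma~\ref{lem:pal}(3).

We claim that $\pi'$ has an $x$ in a position $k$ prime to $p$. If $\pi'$ begins with $y$, it is not inflated, by the maximality of $h$, and Step~\ref{st:pal} gives such a $k$. If it begins with $x$, take $k=2$ for odd $p$. For $p=2$ take $k=3$: in degree $4$, condition (S) for $\pi'y$ says that its first two letters are equal.

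For $j=k\tau+1$ we now have $\delta_{N+\tau}(j)\ne0$ and $F_\tau(j)=-k\ne0$. So $y$ cannot follow either, and the word is terminal by Lemma~\ref{lem:fork}(1).
\end{proof}

For the rest of the paper put
\[
U=u^q,\qquad R=\frac{U^2}{1-U}=\frac1{T^{2q}-T^q},\qquad M=(T-T^q)R .
\]
Then $R$ is symmetric, and $M$ is skew of order $q$.

\begin{proof}[Proof of Step~\ref{st:C}]
The word $\cC_\mu$ is the prefix of class $(\mu+\mu_p+1)q$ of $\omega_\mu(y^{q-1}x)^\infty$. The latter has series $B=R+MU^\mu$, and
$B-\bar B=M(U^\mu+\bar U^\mu)$
has order exactly $(\mu+\mu_p+1)q$. So (S) holds for $\cC_\mu$ and fails for $\cC_\mu y$.

Apply Lemma~\ref{lem:glue} with $\ell=(\mu+1)q$, taking for $W$ a word of Theorem~\ref{thm:known}(1) with $r>\mu$. It shows that $\cC_\mu$ is admissible. As $\cC_\mu$ ends with $x$, it is terminal.

By Lemma~\ref{lem:rules}(3), a prefix which begins with $\omega_\mu$ and is a fork has class $n=(\mu+i+2)q-1$, with $1\le i<\mu_p$. For such a prefix
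\begin{equation}\label{eq:two}
A_n\equiv\frac U{1-U}+MU^i,\qquad B\equiv R+MU^\mu\pmod{u^{(\mu+i+1)q-1}}.
\end{equation}
The sum of $U/(1-U)$ and its conjugate is $R$. Since $q>1$, condition \eqref{eq:fork} therefore implies
\begin{equation}\label{eq:short}
U^i-\bar U^i\equiv U^\mu\pmod{U^{\mu+i}}.
\end{equation}
This is impossible, because $2i<\mu$.
\end{proof}

\section{The stems}

Let $\eps$ be an infinite sequence of zeros and ones, and put $e_l=\eps_1+\dots+\eps_l$. Number the blocks of $\bw\eps$ from $0$. Block $l$ has its letters $x$ in the positions $lQ-e_l+kq$, for $2\le k\le r$. The word $\bw{\eps_1\dots\eps_j}$ has class $N_j-1$, where
\[
N_j=(j+1)Q+2q-e_j .
\]
Put
\[
X=T^Q,\qquad V=u^Q,\qquad G=(X-T^q)R,\qquad K=G\,\frac{T^2-T}{X^2-X}.
\]
Then $G$ and $K$ are skew, $GV=U^2+\dots+U^r$, and $\ord K=Q+2q-2$. The series of $\bw\eps$ is
\begin{equation}\label{eq:B}
B=GV\sum_{l\ge0}T^{e_l}V^l=G\,\frac{X+(T-1)\varphi}{X^2-X},
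\quad\text{where }\varphi=\sum_{l\ge1}\eps_lT^{e_{l-1}}V^{l-1}.
\end{equation}
If $\eps_1=1$, write $\varphi=1+T\psi$. As $X+T-1$ is skew,
\begin{equation}\label{eq:defect}
B-\bar B=K(\psi+\bar\psi).
\end{equation}

When dealing with $\cA_\sigma$ or $\cB_\sigma$, whether finite or not, we let $\eps$ be the periodic sequence $(10^{\sigma-1})^\infty$ or $(10^{\sigma-2}1)^\infty$. The stem is a prefix of $\bw\eps$. Summing a geometric series gives, respectively,
\begin{equation}\label{eq:psi}
\psi=\frac1{X^\sigma-T}\qquad\text{or}\qquad\psi=\frac{X+T}{X^\sigma+T^2}.
\end{equation}
If $\sigma=s$, then $\psi$ is skew. Otherwise $X^\sigma+(1-X)^\sigma-1$ has degree $\sigma-s$, and so $\psi+\bar\psi$ has order $(\sigma+s)Q$ or $(\sigma+s-1)Q$, respectively.

\begin{proof}[Proof of Step~\ref{st:stems}]
The infinite stems are admissible by Theorem~\ref{thm:known}. Let $\sigma\ne s$. By \eqref{eq:defect}, the order of $B-\bar B$ is $(\sigma+s+1)Q+2q-2$ for $\cA_\sigma$, and $(\sigma+s)Q+2q-2$ for $\cB_\sigma$. In each case this is the class of the stem. So (S) holds for the stem, and fails once the next letter of $\bw\eps$ is added.

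Let $W$ be the infinite stem of the same kind whose index is a power of $p$ greater than $2\sigma$. Take $\ell=(\sigma+1)Q$ for $\cA_\sigma$, and $\ell=\sigma Q$ for $\cB_\sigma$. Then $\ell/2\ge2Q$ lies beyond block $1$. The remaining pattern, $0^{\sigma-1}10^s$ or $0^{\sigma-2}110^{s-1}$, occurs in the sequence defining $W$. So the stem is admissible by Lemma~\ref{lem:glue}.

The next letter of $\bw\eps$ is $x$ for $\cA_\sigma$, and $y$ for $\cB_\sigma$. The words $\cA_\sigma y$ and $\cB_\sigma x$ are excluded by Lemma~\ref{lem:rules}. Hence both stems are terminal.
\end{proof}

\section{The nodes}

We prove Step~\ref{st:nodes}. Call $j\ge1$ \emph{palindromic} if $\eps_1\dots\eps_j$ is a palindrome. For $\cA_\sigma$ this means $j\equiv1\pmod\sigma$, and for $\cA_\infty$ it means $j=1$. For $\cB_\sigma$ it means $j=1$ or $\sigma\mid j$. In all these cases $N_j$ is $p$-odd: for odd $p$ we have $j=k\sigma+1$ and $e_j=k+1$, with $\sigma$ odd.

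\subsection*{The words \textup{(N1)} are forks}
Let $j$ be palindromic. By Lemma~\ref{lem:fork}, $\bw{\eps_1\dots\eps_j}$ is a fork, so its series $P$ is symmetric modulo $u^{N_j}$. Let $\rho<Q$ be a power of $p$. Then $n=N_j-\rho$ is $p$-even, and
\[
T^\rho P-A_n=\sum_{i\le\rho}\beta_iT^{\rho-i}.
\]
This is $0$ for $\rho\le q$, and $(T^\rho-T^q)R$ for $\rho>q$. In either case it is skew. Hence
$A_n+\bar A_n=\bar P+T^\rho(P-\bar P)\equiv P\pmod{u^n}$,
which is \eqref{eq:fork}.

\subsection*{The position of a fork}
Let $w$ be a fork of class $n$ on a stem, with its last $x$ in block $j\ge1$. Write $n=N_j-\rho$, and let $w$ end with $xy^{k-1}$. By Lemma~\ref{lem:rules}, $q\le k\le2q$.

If $k>q$, then \eqref{eq:fork} gives $u^k+\bar u^k\equiv u^{2q}\pmod{u^{2q+1}}$. This fails for $k=2q$, and otherwise forces $k+k_p=2q$. So $\rho=2q-k$ is a power of $p$ less than $q$. If $k=q$, then $\rho=(r-i)q$, where $w$ contains $i$ of the letters $x$ of block $j$, and $1\le i<r$.

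Suppose $\rho>1$, so that $p\mid\rho$. We show that $w$ is of type (N1).

If $\eps_j=0$, the exponents in $A_n$ that come from blocks $j$ and $j-1$ are multiples of $p$. All others are at least $2Q+2q-1-\rho>Q+2q-1$. Then $u^{Q+2q-1}$ occurs in $B$ but not in $A_n+\bar A_n$, against \eqref{eq:fork}. So $\eps_j=1$.

If $k=q$, it follows that \eqref{eq:two}, and hence \eqref{eq:short}, hold with $\mu=r$. Divide the latter by $U^i$, and use $(1-U)^r\equiv1\pmod{U^r}$. We get $(-1)^i(1-U)^{r-i}=1-U^{r-i}$. So $r-i$, and with it $\rho$, is a power of $p$.

As $\eps_j=1$, the index $j$ is palindromic unless the stem is $\cB_\sigma$ and $1<j\equiv1\pmod\sigma$. In that case $p=2$, $G=1$, $\rho+2\le Q$ and $n-\rho>3Q$. Modulo $u^{3Q}$ we have
\[
A_n\equiv T^\rho(V+TV^2+T^2V^3)\equiv T^\rho B+T^\rho(T^2+T)V^3
\]
and $T^\rho B+\overline{T^\rho B}\equiv B$. Thus $A_n+\bar A_n-B\equiv(T^2+T)V^3\not\equiv0$, a contradiction.

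\subsection*{The case $\rho=1$}
It remains to decide when $w=\bw{\eps_1\dots\eps_j}$, of class $n=N_j-1$, is a fork. Its reverse is $\bw{\eps_j\dots\eps_1}$. Let $\varphi^*$ belong to any infinite sequence beginning with $\eps_j\dots\eps_1$, and put $Y=\varphi^*-\varphi+1$. By \eqref{eq:B} we may take $E=K(Y-1)$ in Lemma~\ref{lem:fork}. So $w$ is a fork if and only if $N_j$ is $p$-odd and
\begin{equation}\label{eq:Y}
\ord(Y-\bar Y)>jQ-e_j .
\end{equation}

If $\eps_1\dots\eps_j=10^{j-1}$, we may work on $\cA_\infty$ and take $Y=V^{j-1}$. Both conditions then say that $j$ is $p$-odd. This gives (N2).

In the remaining cases $j>\sigma$ and $j$ is not palindromic. Note that $jQ-e_j\ge(\sigma+1)Q-3>\sigma Q$. Choose $\kappa$ with $1\le\kappa<\sigma$ and $j+\kappa$ palindromic. The sequence $\eps_{\kappa+1}\eps_{\kappa+2}\dots$ begins with $\eps_j\dots\eps_1$, and $\eps_1\dots\eps_\kappa=10^{\kappa-1}$. So we may take $\varphi^*$ with $\varphi=1+TV^\kappa\varphi^*$, and then
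\[
Y=(X^\kappa-T)\psi .
\]

Suppose the stem is infinite. Then $\psi$ is skew, and
\[
Y-\bar Y=\bigl(X^\kappa+(1-X)^\kappa-1\bigr)\psi .
\]
If $\kappa$ is a power of $p$, this is zero, and $N_j=N_{j+\kappa}-\kappa Q+1$ is $p$-odd. Otherwise its order is at most $\ord\psi\le\sigma Q$, and \eqref{eq:Y} fails. This gives (N3).

Suppose the stem is finite, so that $\sigma\ge3s$, and write $j=\sigma+t$. For $\cA_\sigma$ we have $2\le t\le s$ and $\kappa=\sigma+1-t$. By \eqref{eq:psi},
\[
Y\equiv V^{t-1}\pmod{u^{\sigma Q-1}},
\]
so $\ord(Y-\bar Y)\le2(t-1)Q$. For $\cB_\sigma$ we have $1\le t<s$ and $\kappa=\sigma-t$. Here
\[
Y\equiv(X+T)V^t\pmod{u^{(\sigma-1)Q-1}}
\]
and $X+T$ is symmetric, so $\ord(Y-\bar Y)\le(2t-1)Q$. In both cases \eqref{eq:Y} fails. This completes Step~\ref{st:nodes}.

\section{Leaving a stem}\label{sec:leave}

For a binary word $f$ of class $n$, and $2\le i\le n$, let $\Delta(i)$ be the number of letters $x$ among its last $i-2$ letters, minus the number among its first $i-2$ letters.

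\begin{lemma}\label{lem:twig}
Let $f$ be a node of class $n$.
\begin{enumerate}
\item The word $fay$ is admissible for at most one letter $a$, and such a letter is $x$ or $y$.
\item Suppose one of $fxy$ and $fyx$ is admissible. Then the other is admissible if and only if $p\mid n+2$ and $\Delta(i)=0$ for all $i$ prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over an infinite field, if some $a\ne x,y$ works, then all such letters do, by the action of the diagonal maps. So it suffices to show that, with $z=x+y$, there is at most one possible $\beta_n$. Take $j=Q+2q-1$, so that $\beta_j=1$, and $i=n+1-j$. Condition (D) reads $\beta_ic_{i+1,j}+c_{i,j+1}=0$. The coefficient of $\beta_n$ in this equation is $\pm((j-1)\beta_i-j)$. It is not zero, as $\beta_i\in\{0,1\}$ and $p\nmid j$.

(2) The two series $B$ differ by $u^n-u^{n+1}$. As $n$ is $p$-even, this is symmetric modulo $u^{n+2}$ exactly when $p\mid n+2$. Since $f$ is a fork, (H) needs checking only for $m=n+2$, and it always holds for $j=1$. For $2\le i\le n$ both words have $\delta_{n+2}(i)=\Delta(i)$. Their series $\bar A_{n+2}$ differ by $\bar u^2-\bar u=\sum_{i\ge1}iu^i$.
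\end{proof}

We now prove Step~\ref{st:leave}. Consider an admissible word which begins with $\omega_r$ and lies on no stem. It has a longest prefix $f$ on a stem, because once the second $1$ of $\eps$ has been located at most two stems are available. By Steps~\ref{st:stems} and~\ref{st:nodes}, $f$ is a node.

So we must find the admissible extensions of $fa$, where $f$ is a node and $fa$ lies on no stem. If $a\ne x,y$, then $fa$ is terminal, by Lemmas~\ref{lem:rules}(1) and~\ref{lem:twig}(1). We assume from now on that $a\in\{x,y\}$.

\subsection*{Nodes \textup{(N1)} with $\rho>1$}
If $\rho\le q$, then $fy$ lies on the stem, so $a=x$. The word $fyy$ is admissible, being a prefix of $\bw{\eps_1\dots\eps_j}y$. By Lemma~\ref{lem:twig}(1), $fx$ is terminal.

If $\rho>q$, then $fxy$ lies on the stem. So $a=y$, and $fyy$ is not admissible. The last $Q+q-1$ letters of $f$ include $r$ letters $x$, and the first $Q+q-1$ include $r-1$. Thus $\Delta(Q+q+1)=1$, and $fyx$ is not admissible. Hence $fy$ is terminal.

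\medskip
From now on $f=\bw{\eps_1\dots\eps_j}$, and $N=N_j$. By Lemmas~\ref{lem:rules} and~\ref{lem:fork}(1), only $y$ can follow $fx$, and only $x$ can follow $fy$. In particular neither is a fork. If $f$ is of type (N2), then $fx$ lies on $\cA_j$ and $fy$ lies on $\cA_\infty$, so there is nothing to do. Three cases remain.

\subsection*{The nodes $\bw{10^{\sigma-1}1}$}
Here $\sigma$ is $p$-odd. Modulo $p$ we have $|f|_x=(\sigma+2)(r-1)\equiv-\sigma-2$, and $|f|_y=N-3-|f|_x\equiv\sigma-3$. Apply Lemma~\ref{lem:pal}(2). The word $fyx$ is admissible exactly when $p\mid\sigma$, and then it lies on $\cA_\sigma$. The word $fxy$ is admissible exactly when $\sigma\equiv1\pmod p$. It then lies on $\cA_1$ if $\sigma=1$, and on $\cB_{\sigma+1}$ if $\sigma>1$ and $r=2$.

We are left with the parameters of seed (5), and first show that $fxy^{q-1}$ is admissible. It is a prefix of $\bw{10^{\sigma-1}110^\infty}$, for which $\psi=V^\sigma+TV^{\sigma+1}$. As $\sigma$ is odd,
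\[
\psi+\bar\psi\equiv(1-\sigma)V^{\sigma+1}=0\pmod{u^{(\sigma+2)Q-1}}.
\]
So (S) holds, by \eqref{eq:defect}.

For (H) we use \eqref{eq:F}. We need $F_t(i)=0$ when $t<q$, $i\le(N+t)/2$, and $i=k+k'$ with $\beta_k=1$ and $0<k'<t$. Since $i<(\sigma+1)Q$, only the blocks $0,\dots,\sigma$ are involved. Their letters $x$ have positions congruent modulo $q$ to $0$ in block $0$, and to $-1$ in the others. The terms of $F_t(i)$ with $l\equiv k\pmod q$ vanish, as $\binom{k'-1}{t-1}=0$. If $k$ is in block $0$, what is left is $-\binom{k'-1}{t}=0$. Otherwise it is
\[
(r-1)\binom{i-1}{t-1}-\binom{i-1}{t}=-\binom it=-\binom{k'-1}{t}=0 .
\]
So $fxy^{q-1}$ is admissible.

By Lemma~\ref{lem:rules}(3), no proper prefix of it beginning with $fx$ is a fork. It cannot be followed by $x$, by Lemma~\ref{lem:pal}(3). As $r>2$, following it by $y$ would require both $F_q(2q+1)=-2$ and $F_q(3q+1)=-3$ to vanish. So it is terminal.

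\subsection*{The other palindromic nodes}
These are $\bw{(10^{\sigma-1})^k1}$ and $\bw{(10^{\sigma-2}1)^k}$, with $k\ge2$. They lie on infinite stems, so Lemma~\ref{lem:twig}(2) applies, with $\Delta=0$. Thus $fxy$ and $fyx$ are both admissible exactly when $p\mid N+1$, that is, when $e_j\equiv1\pmod p$. This means $p\mid k$ in the first case, and never happens in the second. We obtain the seeds (6).

We show that the seed which is off the stem is terminal. Block $\sigma+1$ begins in position $i=(\sigma+1)Q+2q-2$. In $\F$ we have $i=-2$ and $\binom i2=3$; for $p=2$ this uses $4\mid i+2$. Also
\[
\sum_{l\le i}\beta_l(i-l)=(r-1)(-2-\sigma)=\sigma+2 .
\]

If $\sigma>1$, the seed in question is $fxy$. For $fxyy$, \eqref{eq:F} gives $\delta_{N+2}(i+1)=-1$ and $F_2(i+1)=\sigma-1\ne0$, against (H). The word $fxyx$ is excluded by Lemma~\ref{lem:rules}(1) for odd $p$, and by Lemma~\ref{lem:pal}(3) with $\tau=2$ for $p=2$.

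If $\sigma=1$, the seed is $fyx$, and only $y$ could follow. For $fyxy$ we have $A_{N+2}=u^2(1+P)$ and $\delta_{N+2}(i+1)=-1$. But $[u^{i+1}]\,\bar u^2(1+P)=i+\sigma+2=1$, against (H).

\subsection*{Nodes \textup{(N3)}}
The reverse $f^*$ of $f$ has partial sums $e_l^*=e_{l+\kappa}-1$. The integer $\Delta(i)$ compares the numbers of letters $x$ before position $i$ in $f^*$ and in $f$.

For $\cA_\sigma$ take $l=\sigma+1$, and for $\cB_\sigma$ with $\kappa\ge2$ take $l=\sigma+1-\kappa$. Then $l\le j$ and $\{e_l,e_l^*\}=\{1,2\}$. Hence $\Delta(lQ+2q-1)=\pm1$, and $fa$ is terminal by Lemma~\ref{lem:twig}(2).

Finally let the stem be $\cB_\sigma$, and $\kappa=1$. Then $fxyy$ lies on the stem. We have $e_l^*=e_l$ unless $\eps_{l+1}=0$, in which case $e_l$ is odd and $e_l^*=e_l-1$. So $\Delta(i)\ne0$ only for some even $i=(l+1)Q-e_l+1$. The class $n$ of $f$ is even, as $e_j$ is odd. Hence $fyx$, which is seed (7), is admissible.

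Take $i=(\sigma+1)Q-1$. In both $f$ and $f^*$, block $\sigma$ is a single $x$ in position $i-1$. So both $fxyy$ and $fyxy$ have $\delta_{n+3}(i)=-1$. Their coefficients $[u^i]\bar A_{n+3}$ differ by $[u^i](\bar u^2-\bar u^3)=\binom i2$, which is odd because $i\equiv3\pmod4$. So $fyxy$ violates (H), and $fyx$ is terminal.

This completes Step~\ref{st:leave}, and the proof of Theorem~\ref{thm:main}.

\section{Proofs of the corollaries}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
It is enough to consider finite words. Let $w$ be admissible. If $w$ begins with $a$, the constituent lengths of $I_a(w)$ and of $J_a(w)$ are those of $w$ multiplied by $p$. Otherwise $w$ has no factor $aa$, by Lemma~\ref{lem:rules}(1), and these lengths lie in $\{p,2p\}$. So we need only look at the seeds.

The stems and the words $\cC_\mu$ have their lengths in $\{2q,2q-1,q\}$. By the previous paragraph, mirrors too have at most three lengths. Every other seed adds at most one constituent to a mirror or a node. This proves the bound.

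Take $q>p$ and $r>2$. The node (N1) with $j=1$ and $\rho=p$, followed by $x$, has constituent lengths
\[
2q,\ q^{r-2},\ 2q-1,\ q^{r-2},\ 2q-p .
\]
For $p=2$, apply $I_y$ and delete the last letter to obtain a Lie algebra.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quarters}]
Let $\lambda(w)$ be the class of the longest prefix of $w$ which extends to an infinite admissible word. We must show that $\lambda(w)$ is at least $3/4$ of the class of $w$. This property passes to prefixes. It passes to inflations too, since $\lambda(I_a(w))\ge p\lambda(w)$. So we check it for the finite seeds.

Comparison with $\cA_\infty$, taking $r>\mu$ in the first line, gives the following bounds.
\[
\begin{array}{l|l|l}
w&\text{lower bound for }\lambda(w)&\text{class minus this bound}\\\hline
\cC_\mu&(\mu+1)q&\mu_pq\\
\cA_\sigma&(\sigma+1)Q+2q-2&sQ\\
\cB_\sigma&\sigma Q+2q-2&sQ\\
\text{seed (5)}&(\sigma+1)Q+2q-2&Q+q-1
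\end{array}
\]
In each line the last entry is at most a third of the middle one, as $\mu\ge3\mu_p$ and $\sigma\ge3s$. The same bounds deal with $fa$ when the node $f$ lies only on finite stems. A node on an infinite stem has class at least $8$, and the seeds (2), (6) and (7) add at most two letters to it.

Now let $\pi$ be a non-empty mirror of class $N-1$. We claim that $\lambda(\pi)\ge3N/4$, and that $\lambda(\pi)\ge3(N+1)/4$ if $\pi$ is binary and non-constant. Both inequalities are preserved by $J_a$, which multiplies $N$ by $p$.

If $\pi$ extends to an infinite admissible word, then $\lambda(\pi)=N-1$. So the first inequality holds, and the second holds if $N\ge7$. This covers constant words and nodes on infinite stems. The other palindromic nodes are $\bw{10^{\sigma-1}1}$ with $\sigma\ge3$. For these $\lambda(\pi)\ge N-Q$ and $N\ge5Q$, which suffices.

It remains to check the second inequality for $J_y(x^\ell)$, with $\ell\ge1$ $p$-even. Here $N=p(\ell+3)$ and $\lambda\ge p(\ell+2)$, which suffices unless $p=2$ and $\ell\le2$. In those two cases $N\ge8$ and the word extends: $J_y(x)$ lies on $\cA_\infty$, and $J_y(xx)$ is a prefix of $I_yI_x(y^\infty)$. This proves the claim.

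The claim deals with the seeds $\pi a$, and with the seeds (3) for non-constant $\pi$, which have class $p^h(N+1)-1$. A seed (3) with constant $\pi$ is a prefix of a stem or of some $\cC_\mu$. A one-letter word extends to an infinite constant word. So the bound holds for all seeds.

Finally let $p\ne3$ and $\mu=3p^k$. The word $\cC_\mu$, less its last letter, belongs to a Lie algebra of class $(4p^k+1)q-1$. By Step~\ref{st:C} it has $\lambda<(3p^k+2)q$. The ratio of these two numbers tends to $3/4$ as $k\to\infty$.
\end{proof}

\end{document}
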